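# Elementary planes in the Apollonian orbifold: a short proof and a missing crown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that elementary planes in the Apollonian orbifold have core area at most $8\pi$ and form a closed set, by compiling a table of all such planes. We give a short proof that needs no table. Up to symmetry, a circle through a tangency point of the packing is determined by two angles, and an elementary circle meets the packing in at most two different angles. This bounds the number of spikes, and closedness follows from the area bound. We also recover Zhang's list of topological types, with one necessary correction: double crowns with $(4,2)$ spikes exist.

## 1. Introduction

Let $\mathcal A\subset\hat{\mathbb C}$ be the Apollonian gasket, $\Gamma$ its stabilizer in $\mathrm{PSL}_2(\mathbb C)$, and $M=\Gamma\backslash\mathbb H^3$. A circle $C$ is *elementary* if $K=C\cap\mathcal A$ is countable and both sides of $C$ meet $\mathcal A$. Write $P(C)\subset\mathbb H^3$ for the plane bounded by $C$, and put
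$$\operatorname{core}(C)=P(C)\cap\operatorname{hull}(\mathcal A).$$

An *elementary plane* in $M$ is a closed geodesic plane that meets the convex core and has virtually abelian fundamental group. These are exactly the images of the planes $P(C)$ with $C$ elementary (§7).

**Theorem.**

1. *Let $C$ be elementary. Either $\operatorname{core}(C)$ is an ideal triangle, quadrilateral or hexagon, or some parabolic or hyperbolic $\gamma\in\Gamma$ preserves each side of $C$, and $\operatorname{core}(C)/\langle\gamma\rangle$ is*
   - *a punctured ideal monogon or bigon,*
   - *a single crown with $2$, $4$ or $6$ spikes, or*
   - *a double crown with $(2,2)$, $(4,2)$ or $(6,2)$ spikes.*
2. *The stabilizer in $\Gamma$ of an oriented elementary circle has at most $10$ orbits on $K$. An elementary plane meets the convex core of $M$ in area at most $8\pi$.*
3. *The elementary circles form a closed subset of the space of circles. The union of the elementary planes is closed in $M$.*
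4. *The line $32x-9y=9$ is elementary and gives a double crown with $(4,2)$ spikes.*

**Previous work.** Parts 2 and 3, and part 1 without the case $(4,2)$, are the main results of Zhang [Z, Theorems 1.1, 1.2, 1.4, 1.5]. They were motivated by the rigidity theorems of McMullen–Mohammadi–Oh [MMO] and Benoist–Oh [BO]. Zhang's proof is the only one I know. It develops a symbolic coding of the gasket and an algorithm for coding core geodesics. A long Diophantine case analysis then produces a table of elementary planes [Z, §§4–8]. The bounds are read from the table, and closedness is deduced from the table and an isolation theorem of [BO].

**What is new.** The proof below uses no coding, continued fractions, enumeration of planes or homogeneous dynamics. The bounds come from a symmetry count (§4), and closedness comes from the bounds (§5). Part 4 is new. It shows that the case $(4,2)$ must be added to [Z, Theorem 1.4], and that the table in [Z, Theorem 1.6] is incomplete. We neither use nor reprove that table.

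Three starting ideas are taken from [Z]: moving a tangency point to infinity, the constancy of the angle along a crown, and periodicity from integrality. No result of [Z] is assumed.

## 2. The packing and its weights

A *disk* means an open disk of the packing, that is, a component of $\hat{\mathbb C}\setminus\mathcal A$. We write $D\sim D'$ for tangency. Put $z=x+iy$, and use the strip packing containing
$$H^+=\{y>0\},\qquad H^-=\{y<-1\}.$$

The disks tangent to $H^+$ are the Ford disks. These are $F_{1/0}=H^-$ and, for each reduced fraction $p/q$, the disk $F_{p/q}$ of radius $1/(2q^2)$ touching $\mathbb R$ at $p/q$. We have $F_{p/q}\sim F_{r/s}$ exactly when $|ps-qr|=1$. The common neighbours of $H^+$ and $H^-$ are the $F_n$ with $n\in\mathbb Z$. Their closures cover the *midline* $y=-\frac12$.

A *symmetry* is a Möbius or anti-Möbius map preserving $\mathcal A$. The reflections in the midline and in the lines $x=n$ are symmetries. We use three classical facts; see [GLMWY] for background.

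**(P1)** *$\Gamma$ lies in $\mathrm{PSL}_2(\mathbb Z[i])$ and is transitive on ordered pairs of tangent disks.* Indeed, the tangency graph is connected, so the subgroup generated by $\mathrm{PSL}_2(\mathbb Z)$ and $z\mapsto-z-i$ is transitive on such pairs. It contains the stabilizer $\{z\mapsto z+n\}$ of $(H^+,H^-)$, so it equals $\Gamma$.

**(P2)** *Only finitely many disks have spherical diameter greater than a given positive number.*

**(P3)** *In any cycle of the tangency graph, the two neighbours of some member are tangent to each other.* Take the member inscribed last in the construction of the packing. The earlier disks touching it are mutually tangent.

To *normalize* a tangent pair is to move it to $(H^+,H^-)$ by an element of $\Gamma$.

An oriented circle $C$ has a unique equation
$$\Phi(z)=\kappa|z|^2+2ux+2vy+m=0,\qquad u^2+v^2-\kappa m=1,$$
with $\Phi>0$ on its left. The *weight* $f(D)$ of a disk is the usual Möbius-invariant inversive product of $C$ and $\partial D$. For a disk of centre $z_0$ and radius $r$ it equals $(\Phi(z_0)-\kappa r^2)/(2r)$, and for a half-plane one takes the limit. Substitution gives
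$$f(H^+)=v,\qquad f(F_{p/q})=Q(p,q)-v,\qquad Q(p,q)=\kappa p^2+2upq+mq^2. \tag{1}$$
The form $Q$ has discriminant $4(1-v^2)$. Formula (1) is the analogue of a well-known formula for curvatures [S].

We say that $C$ *crosses* $D$ if it meets $\partial D$ transversally. This happens exactly when $|f(D)|<1$, and $f(D)$ is then the cosine of the angle of intersection.

A symmetry preserving $C$ preserves all weights if it preserves the sides of $C$, and negates all weights otherwise. It is Möbius exactly when it preserves both the sides and the direction of $C$, or reverses both.

**Lemma 1.** *Let $D\sim D'$ be disks crossed by $C$.*

(a) *$C$ passes through their tangency point if and only if $f(D)=-f(D')$.*

(b) *If $f(D)=f(D')$, there is a reflection symmetry, the* mirror *of the pair, that exchanges $D$ and $D'$. It preserves $C$, all weights, and each common neighbour of $D$ and $D'$. It reverses the direction of $C$ and exchanges no other pair of tangent disks.*

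*Proof.* Normalize the pair. The two weights are $v$ and $\kappa-v$, and $\infty\in C$ exactly when $\kappa=0$. This proves (a).

If $\kappa=2v$, then $\Phi$ is invariant under reflection in the midline. A tangent pair exchanged by this reflection must touch on the midline. The only finite tangency points there belong to the pairs $F_n,F_{n+1}$, and each $F_n$ is preserved. ∎

## 3. An elementary circle has at most two chains

Both sides of a circle $C$ meet $\mathcal A$ exactly when $C$ lies in the closure of no disk. In that case the components of $C\setminus K$ are the arcs $C\cap D$ with $D$ crossed. We call them *gaps*. The set $\operatorname{hull}(\mathcal A)$ is the complement of the open half-spaces over the disks, so $\operatorname{core}(C)$ is the convex hull of $K$.

Now let $C$ be elementary. Call an isolated point of $K$ a *spike*. A spike is a common endpoint of two gaps, so it is the tangency point of two crossed disks. Since $K$ is countable and compact, spikes are dense in $K$ by Baire's theorem. Also $|K|\ge3$, because a gap has two endpoints and two disks touch at most once.

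So $C$ contains at least three spikes, and they lie in $\mathbb Q(i)\cup\{\infty\}$. Hence $\lambda(\kappa,u,v,m)\in\mathbb Z^4$ for some $\lambda>0$. The group $\mathrm{SL}_2(\mathbb Z[i])$ preserves integrality and determinants of Hermitian forms. Therefore
$$\text{every circle in }\Gamma C\text{ has coefficients in }\lambda^{-1}\mathbb Z^4. \tag{2}$$

Normalize the two disks at a spike. Then $C$ becomes a non-horizontal rational line. It meets $\partial H^\pm$ transversally at rational points, which are tangency points and hence spikes.

Each spike therefore lies in a *chain*: a sequence $(A_i)_{i\in\mathbb Z}$ of crossed disks whose gaps follow one another along $C$, separated by single spikes. By Lemma 1(a), the weights along a chain alternate between two values $a$ and $-a$. If a chain closes up, it fills $C$ and $K$ is finite.

**Proposition 2.** *Suppose $K$ is infinite, and let $(A_i)$ be a chain. The elements of $\Gamma$ preserving this chain and the oriented circle $C$ form an infinite cyclic group $\langle\gamma\rangle$. One of the following holds.*

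- Parabolic case: *$\gamma$ is parabolic, and the chain fills $C\setminus\operatorname{Fix}\gamma$.*
- Single case: *$\gamma$ is hyperbolic, the chain fills one arc of $C\setminus\operatorname{Fix}\gamma$, and the other arc is a gap.*
- Double case: *$\gamma$ is hyperbolic, the chain fills one arc, and a second chain $(B_j)$ fills the other.*

*Proof.* Normalizing $(A_i,A_{i+1})$ turns $C$ into a line with $u^2+v^2=1$ and $u\ne0$. By (2), there are finitely many such oriented lines modulo $z\mapsto z+1$. Two indices thus give the same line, so some element of $\Gamma$ preserves the oriented circle and shifts the chain nontrivially. A Möbius map fixing every spike of the chain is the identity. Hence the group in question is infinite cyclic.

The chain fills an open arc on which $\gamma$ has no fixed point and whose ends are fixed by $\gamma$. So $\gamma$ is parabolic or hyperbolic, and the arc is a component of $C\setminus\operatorname{Fix}\gamma$.

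The stabilizer of the oriented circle is a Fuchsian group whose limit set lies in the countable set $K$. It is therefore elementary, and all its elements of infinite order have the same fixed points [B, Chapter 5]. Thus any other chain fills another component of $C\setminus\operatorname{Fix}\gamma$. A component containing no spike misses $K$, so it is a gap. ∎

We call $\gamma$ the *generator*. The *period* $d$ of a chain is the number of places by which $\gamma$ shifts it. In the three cases, $\operatorname{core}(C)/\langle\gamma\rangle$ is respectively a punctured ideal polygon, a single crown and a double crown. Its numbers of spikes are the periods. By Gauss–Bonnet, its area is $\pi$ times their sum.

Proposition 2 has the following consequence, on which the rest of the proof depends:

> **All disks crossed by an elementary circle have weights in a set $\{\pm a,\pm b\}$.**

Here $\pm a$ are the weights of the chain $(A_i)$, and $\pm b$ accounts for the remaining crossed disks, if there are any.

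## 4. Counting spikes

Throughout this section $C$ is elementary.

**Lemma 3.** *Suppose $C$ is not in the parabolic case. Normalize two tangent disks that belong to the same chain and have equal weights. Then every finite point of $C$ on the midline lies in some $F_n$.*

*Proof.* Otherwise such a point $q$ is the tangency point of some $F_n$ and $F_{n+1}$. Since $C$ is orthogonal to the midline, it is tangent to both disks at $q$. So $q$ is a point of $K$ that is not a spike. Thus $K$ is infinite, and $q$ is one of the two distinct ends of the chain. The mirror of the pair reverses the chain, so it exchanges these ends. But it fixes $q$, a contradiction. ∎

Call $A_i$ an *ear* if $A_{i-1}\sim A_{i+1}$. These two disks have equal weights, and we call their mirror the mirror of the ear.

**Lemma 4.** *Suppose $|K|>3$, $C$ is not in the parabolic case, and $A_0$ is an ear. Its mirror preserves exactly one crossed disk $E\neq A_0$, and $E\sim A_{\pm1}$. If $|f(E)|=|f(A_1)|$, then $|K|$ is $4$ or $6$.*

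*Proof.* Put $a=f(A_{\pm1})$. If $a=0$, Lemma 1(a) closes the chain after three disks. So $a\ne0$.

Normalize $(A_1,A_{-1})$. Then $C$ is a Euclidean circle with two arcs in the strip, one of which is the gap of $A_0$. By Lemma 3, the other meets the midline inside a disk $E=F_n$. Every crossed disk preserved by the mirror contains one of its two fixed points on $C$. So $A_0$ and $E$ are the only such disks.

If $f(E)=-a$, Lemma 1(a) closes the chain after four disks. If $f(E)=a$, each pair among $A_{-1},A_1,E$ has a mirror. These mirrors permute the three closed arcs between the three gaps transitively. One of these arcs is the closure of the gap of $A_0$, so each contains exactly two points of $K$. Hence $|K|=6$. ∎

If $K$ is finite, its chain has an ear by (P3), and all crossed disks have weight $\pm a$. So **a finite $K$ has $3$, $4$ or $6$ points.**

Now suppose $K$ is infinite. Let $G$ be the group of all symmetries, Möbius or not, that preserve $C$ and the chain $(A_i)$. Its elements act on the indices as *shifts* $i\mapsto i+n$ or *flips* $i\mapsto n-i$. Let $t$ be the least positive shift.

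**Lemma 5.** *If $a=0$, then $d\le2$. If $a\ne0$, then*
$$t\le4\qquad\text{and}\qquad d=\operatorname{lcm}(2,t)\in\{2,4,6\}.$$
*Moreover, $d\le 2$ in the parabolic case, and also whenever the chain has no ear.*

*Proof.* If $a=0$, the mirrors of $(A_0,A_1)$ and $(A_1,A_2)$ compose to a Möbius shift by $2$.

Let $a\neq0$. A shift is Möbius exactly when it preserves weights, that is, when it is even. So $d=\operatorname{lcm}(2,t)$.

Normalize the pair $(A_i,A_{i+1})$ at a spike. Then $C$ is a line that is neither horizontal nor vertical, so it crosses some $F_n$. Call any such disk a *companion* of the spike. Translate a companion to $F_0$, and let $c$ be its weight. By (1), the line is
$$2ux+2v\left(y+\tfrac12\right)+c=0,\qquad v=\pm a,\quad u=\pm\sqrt{1-a^2}.$$
So $|a|$ and $|c|$ determine the line up to the reflections in $x=0$ and in the midline. Consequently, *two spikes of the chain that have companions of equal absolute weight lie in the same $G$-orbit.*

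By Lemma 1(a), a companion has weight $\pm a$ exactly when it is $A_{i-1}$ or $A_{i+2}$. Such a companion exists exactly when $A_i$ or $A_{i+1}$ is an ear. Every other companion has weight $\pm b$.

Hence $G$ has at most two orbits on the spikes of the chain. It has only one if there is no ear. It also has only one in the parabolic case, where every crossed disk has weight $\pm a$. The shifts form a subgroup of index at most $2$ in $G$ and have $t$ orbits. So $t\le4$ in general, and $t\le2$ in these two cases. ∎

In the double case, $G$ also preserves the second chain $(B_j)$. Let $d'$ and $t'$ be its period and least shift. Number both chains towards the attracting fixed point of $\gamma$.

If some crossed disk has nonzero weight, then $G$ acts faithfully on each chain. Indeed, a nontrivial element of the kernel would be the inversion in $C$, which would preserve each crossed disk and negate its weight.

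**Lemma 6.** *If $d>2$ and $d'>2$, then $d=d'=4$ and $|a|\ne|b|$. Moreover, the chains can be numbered so that*
$$B_0\sim A_{-1},\quad B_0\sim A_1,\quad A_2\sim B_1,\quad A_2\sim B_3. \tag{3}$$

*Proof.* By Lemma 5, we have $a,b\ne0$ and $t,t'\in\{3,4\}$, and both chains have ears. Let $\sigma$ be the mirror of an ear $A_0$, and let $\tau$ be the positive generator of the shifts. Then $G$ is infinite dihedral, and every flip is conjugate to $\sigma$ or to $\tau\sigma$.

A mirror exchanges only one tangent pair. So the mirror of an ear of $(B_j)$ is not conjugate to $\sigma$, and therefore $\tau\sigma$ is the mirror of such an ear. Mirrors preserve weights, so $\tau$ does too. Thus $t$ and $t'$ are even, and $t=t'=d=d'=4$.

By Lemma 4, $\sigma$ preserves a disk tangent to $A_{\pm1}$ whose weight is not $\pm a$. Number it $B_0$. Then $\tau\sigma$ preserves $A_2$ and $B_2$, so its ear is $B_2$. Applying Lemma 4 to this ear gives $A_2\sim B_1$ and $A_2\sim B_3$. ∎

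**Proof of part 2.** If $K$ is finite, it has at most $6$ points and the core has area at most $4\pi$. Otherwise the periods sum to at most $8$, by Lemmas 5 and 6. Then $\langle\gamma\rangle$ has at most $8$ orbits of spikes, and $K$ has at most two other points. Also $\operatorname{core}(C)/\langle\gamma\rangle$ has area at most $8\pi$, and it maps onto the part of the plane in the convex core of $M$. ∎

## 5. Closedness

Let $C_k\to C$ with every $C_k$ elementary. We show that $C$ is elementary.

**Step 1: $C$ does not lie in the closure of a disk.** Suppose it does. We may assume $C\subset\overline{H^+}$, with orientations chosen so that $\Phi_k\to\Phi$ and $\Phi<0$ on $\{y<0\}$. Then $Q\le0$, so $v^2\ge1$. If $v$ were negative, $\Phi$ would also be negative on $H^+$, which is impossible. So $v\ge1$.

For large $k$, the form $Q_k$ takes a positive value. Otherwise $\Phi_k=Q_k(x,1)+\kappa_ky^2+2v_ky$ would be negative for $y<0$, and $C_k$ would lie in $\overline{H^+}$. After passing to a subsequence, one of two cases holds.

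- Every $Q_k$ is positive semidefinite. Then $Q=0$ and $v=1$. Put $\varepsilon_k=\|Q_k\|$.
- Every $Q_k$ is indefinite. Then $v_k<1$, so $v=1$. Put $\varepsilon_k=\sqrt{1-v_k^2}$. The forms $Q_k/\varepsilon_k$ have discriminant $4$, and every complete geodesic in the modular surface meets a fixed compact set. So these forms are bounded after changes of basis in $\mathrm{SL}_2(\mathbb Z)$.

Changes of basis do not alter the set of weights in (1). In both cases we may therefore assume that $\varepsilon_k\to0$ and $Q_k/\varepsilon_k\to Q_\infty$, where $Q_\infty$ takes a positive value. One more change of basis gives $Q_\infty(1,0)>0$.

For $c\in(0,2)$, put $n_k=\lfloor\sqrt{c/Q_k(1,0)}\rfloor$. Then the weights $Q_k(n_k,1)-v_k$ tend to $c-1\in(-1,1)$. Using five values of $c$, we see that $C_k$ eventually crosses disks of five different weights. This contradicts §3.

**Step 2: $K$ is countable.** Suppose not. Let $\gamma_k$ be the generator for $C_k$, or the identity if $C_k\cap\mathcal A$ is finite. After passing to a subsequence, either the $\gamma_k$ are all distinct, or they all equal one element $\gamma$. In the second case $\gamma$ preserves $C$.

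Choose $11$ points of $K$. In the second case, if $\gamma\neq 1$, choose them in a closed arc $J$ disjoint from every $\gamma^nJ$ with $n\ne0$. This is possible because countably many such arcs cover $C\setminus\operatorname{Fix}\gamma$.

These points span an ideal polygon of area $9\pi$. Take a compact subset $L$ of its interior with area greater than $8\pi$. By Step 1, $L$ misses the closed half-space over every disk. These half-spaces are locally finite by (P2), so $L$ lies in the interior of $\operatorname{hull}(\mathcal A)$.

Choose Möbius maps $g_k\to1$ with $g_kC=C_k$. For large $k$ we have $g_kL\subset\operatorname{core}(C_k)$. By the area bound, $g_kL$ does not inject into $\operatorname{core}(C_k)/\langle\gamma_k\rangle$. So there are $x_k\in g_kL$ and $\gamma_k^{n_k}\ne1$ with $\gamma_k^{n_k}x_k\in g_kL$. Since $\gamma_k$ is a parabolic or hyperbolic isometry of $P(C_k)$,
$$\operatorname{dist}(x_k,\gamma_kx_k)\le\operatorname{dist}(x_k,\gamma_k^{n_k}x_k)\le\operatorname{diam}L.$$

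As $\Gamma$ is discrete, both $\gamma_k$ and $\gamma_k^{n_k}$ range over finite sets. So we are in the second case, with $\gamma\ne1$. In the limit, $\gamma^nL\cap L\ne\emptyset$ for some $n\ne0$. This contradicts the choice of $J$.

Thus the elementary circles form a closed set. The planes meeting a given compact subset of $\mathbb H^3$ form a compact family. Hence the union of the $P(C)$ with $C$ elementary is closed in $\mathbb H^3$. It is $\Gamma$-invariant, so its image in $M$ is closed. This proves part 3. ∎

## 6. The list of types

Section 4 already gives the polygons, punctured polygons and single crowns of part 1. (For a single crown of period $1$, replace $\gamma$ by $\gamma^2$.) For double crowns, it remains to exclude the periods $(4,4)$ and a chain of period $1$. We use a form of the Descartes relation; compare [LMW].

Let $D\sim D'$ be crossed disks with weights $a,b$, where $a+b\ne0$. Define the *offset* of a common neighbour of weight $c$ to be
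$$\frac{\sqrt{1+ab+bc+ca}}{|a+b|}.$$

**Lemma 7.** *After normalizing $(D,D')$, the offset of $F_n$ is the horizontal distance between the centres of $F_n$ and $C$. If two crossed common neighbours are separated on $C$ by the gaps of $D$ and $D'$, their offsets sum to a positive integer.*

*Proof.* By (1), $a+b=\kappa$ and
$$1+ab+c(a+b)=1-v^2+\kappa Q(n,1)=(\kappa n+u)^2.$$
The centre of $C$ has abscissa $-u/\kappa$, which gives the first claim.

The two arcs of $C$ in the strip lie on opposite sides of the vertical diameter of $C$. A crossed $F_n$ contains the point of $C$ nearest to its centre, so its centre and its gap lie on the same side of that diameter. The offsets of separated disks $F_n$ and $F_{n'}$ therefore sum to $|n-n'|$. ∎

For a pair with weights $(a,b)$, the common neighbours of weights $-a,\,-b,\,a,\,b$ have respective offsets
$$X=\frac{\sqrt{1-a^2}}{|a+b|},\qquad Y=\frac{\sqrt{1-b^2}}{|a+b|},\qquad Z=\sqrt{1+Y^2},\qquad W=\sqrt{1+X^2}.$$
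Negating all three weights does not change an offset. In the double case, the gaps of $A_i$ and $B_j$ separate the earlier members of the two chains from the later members.

**The periods $(4,4)$ do not occur.** Number the chains as in (3), with $f(A_1)=a$ and $f(B_0)=b$. Since $|a|\ne|b|$, we have $X\ne Y$. By (P3), the cycle $A_1,A_2,B_1,B_0$ has a diagonal.

Suppose $A_2\sim B_0$. Apply Lemma 7 to $(A_1,B_0)$ with neighbours $A_{-1},A_2$, and to $(A_2,B_1)$ with neighbours $B_3,B_0$. It shows that $Z+X$ and $W+Y$ are integers. Their difference is $h(Y)-h(X)$, where $h(s)=\sqrt{1+s^2}-s$. But $h$ maps $(0,\infty)$ injectively into $(0,1)$, so this difference is not an integer.

Suppose instead that $A_1\sim B_1$. The same two pairs, with neighbours $A_{-1},B_1$ and $B_3,A_1$, give positive integers $k=Z+Y$ and $l=W+X$. Thus $2Y=k-1/k$ and $2X=l-1/l$, with $k\ne l$. The pair $(A_1,B_1)$, with neighbours $A_2,B_0$, gives a positive integer
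$$j=\frac{\sqrt{1-a^2}+\sqrt{1-b^2}}{|a-b|}=\frac1{|X-Y|}.$$
Hence $2/j=|k-l|\left(1+\frac1{kl}\right)$. The right side lies strictly between $1$ and $2$ if $|k-l|=1$, and exceeds $2$ otherwise. Both are impossible.

**Period $1$ does not occur in the double case.** Suppose $d'=1$, so that $b=0$. Let $\rho$ be the mirror of $(B_0,B_1)$. By Lemma 3, this pair has a crossed common neighbour. Its weight is nonzero, since otherwise the chain would close after three disks. So it belongs to $(A_i)$, and $a\ne0$.

The element $\gamma$ shifts $(B_j)$ by one, so it generates all shifts in $G$. By Lemma 5, $d=t\in\{2,4\}$. Number the common neighbour $A_{d/2}$. The flip $\sigma=\gamma^{-1}\rho$ then preserves $A_0$ and $B_0$, so $B_0\sim A_{\pm d/2}$.

Every flip is conjugate to $\rho$ or to $\sigma$. By Lemma 1(b), the mirror of an ear of $(A_i)$ is not conjugate to $\rho$. So if $(A_i)$ has any ear, then $A_0$ is one.

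Since $b=0$, we have $Y^2=X^2+1$ and $Z^2=Y^2+1$. Therefore
$$0<Y-X<1,\qquad 0<Z-Y<1. \tag{4}$$

If $(A_i)$ has no ear, then $d=2$, and (P3) applied to $A_{-1},A_0,A_1,B_0$ gives $A_0\sim B_0$. Lemma 7 for $(A_0,B_0)$ gives $2X\in\mathbb Z$, and for $(A_1,B_0)$ it gives $X+Y\in\mathbb Z$. This contradicts (4).

If $A_0$ is an ear, then $B_0\sim A_{\pm1}$ by Lemma 4. For the pair $(A_{-1},A_1)$, the offsets of $A_0$ and $B_0$ are $X/2$ and $Z/2$. So $X+Z\in\mathbb Z$. If $d=2$, the pair $(A_1,B_0)$ with neighbours $A_{-1},B_1$ gives $Z+Y\in\mathbb Z$. If $d=4$, the pair $(A_2,B_0)$ with neighbours $A_1,B_1$ gives $X+Y\in\mathbb Z$. Either contradicts (4).

This proves part 1. ∎

**Proof of part 4.** Let $C$ be the line $32x-9y=9$. By (1),
$$\sqrt{1105}\,f(F_{p/q})=64pq-18q^2+9.$$
We need the following values.

| $D$ | $H^-$ | $H^+$ | $F_{9/32}$ | $F_0$ | $F_{1/4}$ | $F_{2/7}$ | $F_{7/25}$ |
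|---|---|---|---|---|---|---|---|
| $\sqrt{1105}\,f(D)$ | $9$ | $-9$ | $9$ | $-9$ | $-23$ | $23$ | $-41$ |

The first six disks are crossed. By Lemma 1(a), the gaps of $H^-,H^+,F_{9/32}$ are consecutive, and so are those of $F_{1/4},F_{2/7}$.

The mirror $\sigma$ of $(H^+,F_0)$ reverses $C$ and preserves $H^-$ and $F_{1/4}$.

The disks $F_{9/32},F_{2/7},F_{7/25}$ are mutually tangent, and
$$1105+9\cdot23-41\,(9+23)=0.$$
So the third has offset $0$ relative to the first two. After normalizing those two, reflect in the vertical line through the centre of the third. By Lemma 7, this gives a symmetry $\sigma'$ that reverses $C$ and preserves $F_{9/32}$ and $F_{2/7}$. Explicitly, $\sigma$ and $\sigma'$ are the inversions in $|z+i|=1$ and $|1698z-477+2i|=1$.

Repeated reflection in $\sigma$ and $\sigma'$ extends the two runs of gaps to two chains, which $\sigma'\sigma$ shifts by $4$ and by $2$. Their absolute weights differ, so they are disjoint and neither closes up. As in Proposition 2, each fills a component of $C\setminus\operatorname{Fix}(\sigma'\sigma)$. Hence $C$ is elementary and is in the double case.

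Both periods are even, because the weights are nonzero. So $\sigma'\sigma$ is the generator and the periods are $(4,2)$. Its powers give $(4n,2n)$ spikes, which is never $(2,2)$ or $(6,2)$. ∎

In the notation of [Z], this line is $l(0,9/32)$. Its cycle of markings is
$$\left(0,\tfrac9{32}\right)\to\left(\tfrac{25}{32},\tfrac12\right)\to\left(\tfrac12,\tfrac{25}{32}\right)\to\left(\tfrac9{32},0\right).$$
No double crown in the table of [Z] has a cycle of length $4$.

## 7. Circles and planes

For completeness, we check the correspondence stated in §1.

Let $C$ be elementary. By (2), the planes $\Gamma\cdot P(C)$ are locally finite, so their image in $M$ is closed and properly immersed. It meets the convex core because $|K|\ge3$. By §3, the stabilizer of $C$ is finite or contains $\langle\gamma\rangle$ with finite index. So the plane is elementary.

Conversely, suppose $P(C)$ projects to an elementary plane. It meets $\operatorname{hull}(\mathcal A)$. It is not a boundary plane of the hull, since those have stabilizer conjugate to $\mathrm{PSL}_2(\mathbb Z)$. So both sides of $C$ meet $\mathcal A$.

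The union of the planes $\Gamma\cdot P(C)$ is closed. Any limit of these planes lies in this countable union, so it is one of them by Baire's theorem. The orbit $\Gamma C$ is thus closed and countable. It therefore has an isolated point, and so it is discrete.

The group $\Gamma$ has limit set $\mathcal A$ and is geometrically finite, being commensurable with the group generated by inversions in the four circles dual to a Descartes configuration. By Beardon–Maskit [BM], each point $\xi\in\mathcal A$ is either one of countably many parabolic fixed points or is conical. The latter means that some orbit points $g_no$ tend to $\xi$ within bounded distance of a geodesic ray.

If $\xi\in K$ is conical, the planes $g_n^{-1}P(C)$ all meet a fixed ball, so infinitely many of them coincide. Then $\xi$ is a limit point of the stabilizer of $C$. A virtually abelian discrete group has at most two limit points. Hence $K$ is countable and $C$ is elementary. ∎
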